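# Finite representation type beyond the Chevalley property and beyond integrality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $\Bbbk$ is an algebraically closed field and Hopf algebras are finite-dimensional.

**Known results.** Liu and Li [LL] proved that a pointed Hopf algebra has finite corepresentation type if and only if it is coNakayama. Huang, Liu and Ye [HLY] treated pointed coquasi-Hopf algebras. Yu, Li and Liu [YLL] extended the theorem to Hopf algebras with the dual Chevalley property. The strongest result I know is due to Yu [Y], who classifies the representation-finite finite tensor categories that are *integral* and have the *Chevalley property*.

We remove the integrality assumption, and find that exactly two further types then appear. We also replace the Chevalley property by a condition on the arrows at the unit object. Outside characteristic 2, a single arrow suffices.

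Let $\mathcal C$ be a non-semisimple finite tensor category. Write $|Y|$ for the Frobenius–Perron dimension of $Y$. Let $P$ be the projective cover of $\mathbf 1$, and put $B_i=\operatorname{rad}^iP/\operatorname{rad}^{i+1}P$. The *profile* of $\mathcal C$ is the list of nonzero numbers $|B_0|,|B_1|,\dots$. A *neighbour* is a simple object $L$ with $\operatorname{Ext}^1(\mathbf 1,L)\ne0$. Consider two hypotheses.

- **(H1)** Some fusion subcategory of $\mathcal C$ contains all neighbours.
- **(H2)** $\operatorname{char}\Bbbk\neq2$, and some fusion subcategory contains at least one neighbour.

The Chevalley property implies (H1). Put $\varphi=(1+\sqrt5)/2$.

**Theorem A.** *Assume (H1) or (H2). The following are equivalent.*

1. *$\mathcal C$ is representation-finite.*
2. *The block of $\mathbf 1$ is representation-finite.*
3. *The profile of $\mathcal C$ is one of*
$$\text{(a) } (1,1,\dots,1),\qquad \text{(b) } (1,\,2\cos\tfrac{\pi}{h},\,1)\ \ (h\in\mathbb Z,\ h\ge4),\qquad \text{(c) } (1,\varphi,\varphi,1).$$

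*When they hold, the block of $\mathbf 1$ is a tensor subcategory with the Chevalley property, and $\mathcal C$ is Nakayama exactly in case (a).*

**Theorem B.** *Let $\operatorname{char}\Bbbk\ne2$, and let $H$ be a Hopf algebra with a nontrivial skew-primitive element. More generally, let $H$ contain some non-cosemisimple Hopf subalgebra with the dual Chevalley property. The following are equivalent.*

1. *$H$ has finite corepresentation type.*
2. *The link-indecomposable component $H_{(1)}$ has finite corepresentation type.*
3. *$H$ is coNakayama: its link quiver is a disjoint union of basic cycles and isolated vertices.*
4. *Exactly one arrow ends at $\Bbbk1$, and its source is one-dimensional.*
5. *Exactly one arrow starts at $\Bbbk1$, and its target is one-dimensional.*

*When they hold, $H_{(1)}$ is a pointed Hopf subalgebra.*

**Theorem C.** *Over $\mathbb C$, every profile in (b) and (c) occurs for a category with the Chevalley property.*

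Theorem A recovers the equivalences of [YLL] in every characteristic. In Theorem B, $H$ itself need not have the dual Chevalley property. Theorem C shows that "finite type implies Nakayama" fails without integrality. The Nichols algebras used for (b) are those of Creutzig and Lentner [CL].

Some hypothesis is needed in Theorem A. In characteristic $p\ge5$, the group algebra $\Bbbk S_p$ is representation-finite but not Nakayama. I do not know whether the hypotheses can be dropped entirely in characteristic zero, or whether (H2) needs the restriction $\operatorname{char}\Bbbk\ne2$.

## 2. Preliminaries

Tensor subcategories are full and closed under subquotients. We suppress associativity constraints and use the following facts from [EGNO].

- The function $|\cdot|$ is additive, multiplicative and invariant under duality. If $Y\neq0$ then $|Y|\ge1$, with equality exactly when $Y$ is invertible.
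- Projective objects are injective and form a tensor ideal closed under duals.
- The socle of $P$, which is its last nonzero radical layer, is invertible.
- In a fusion category, $S^{**}\cong S$.

For a fusion subcategory $\mathcal F$, let $\overline{\mathcal F}$ consist of the objects whose composition factors all lie in $\mathcal F$. It is a finite tensor category with the Chevalley property.

A fusion category acting on a finite module category preserves semisimple objects [HS, Proposition 4.6]; see also [CSZ]. By adjunction it follows that
$$\operatorname{rad}(S\otimes Y)=S\otimes\operatorname{rad}Y,\qquad \operatorname{rad}(Y\otimes S)=(\operatorname{rad}Y)\otimes S\qquad(S\in\mathcal F,\ Y\in\mathcal C).\tag{1}$$

The stable category $\mathcal T$ of $\mathcal C$ is rigid monoidal and triangulated, with shift $\Sigma=\Omega^{-1}$. Its tensor product is exact in each variable, through natural isomorphisms $\lambda:\Sigma Y\otimes Z\to\Sigma(Y\otimes Z)$ and $\rho:Y\otimes\Sigma Z\to\Sigma(Y\otimes Z)$. Since $\mathcal T$ is a monoidal quotient of $D^b(\mathcal C)$, the Koszul sign rule gives
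$$\Sigma\lambda\circ\rho=-\,\Sigma\rho\circ\lambda:\ \Sigma Y\otimes\Sigma Z\to\Sigma^2(Y\otimes Z).\tag{2}$$

Let $\tau$ be the Auslander–Reiten (AR) translation, so that $\Sigma\tau$ is the Serre functor of $\mathcal T$. Put $t=\tau\mathbf 1$. Then $t=\Omega^2\delta$ with $\delta=(\operatorname{soc}P)^*$, so $t$ is invertible in $\mathcal T$. In $\mathcal T$ we have
$$\operatorname{Hom}(Y,Z)^*\cong\operatorname{Hom}(\mathbf 1,Z\otimes Y^*)^*\cong\operatorname{Hom}(Z\otimes Y^*,\Sigma t)\cong\operatorname{Hom}(Z,\Sigma t\otimes Y^{**}).$$
This computation and its mirror image give
$$\tau Y\cong t\otimes Y^{**}\cong{}^{**}Y\otimes t.\tag{3}$$

We also use four classical results on finite-dimensional algebras.

- **(R1)** An algebra with radical square zero is representation-finite if and only if its separated quiver is a union of Dynkin diagrams [ARS, X.2.6].
- **(R2)** A $\mathbb Z$-graded algebra is representation-finite if and only if its $\mathbb Z$-covering is locally representation-finite [G2].
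- **(R3)** If a representation-finite algebra has an acyclic quiver, its Tits form is positive on nonzero nonnegative integer vectors [B].
- **(R4)** Finite representation type is open [G1]. Hence $\Lambda$ is representation-finite if its associated graded algebra $\operatorname{gr}\Lambda$ for the radical filtration is.

## 3. The classification under (H1)

**Lemma 1.** *Let $B=\bigoplus B_i$ be a graded algebra in a fusion category, with $B_0=\mathbf 1$, generated by a simple object $X=B_1$. Suppose that $R=\ker(X\otimes X\to B_2)$ is nonzero.*

1. *If $i\ge2$ and $B_i$ is invertible, then $B_{i+1}=0$.*
2. *If $|X|=\varphi$ and $R$ is invertible, then $|B_2|=\varphi$, $|B_3|\le1$ and $B_4=0$.*

*Proof.* Suppose $B_i\neq0$. The adjoint $X\to B_i\otimes B_{i-1}^*$ of the multiplication is nonzero, hence injective. Therefore the composite
$$R\otimes B_{i-1}\to X\otimes X\otimes B_{i-1}\to X\otimes B_i$$
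has injective adjoint, and so is nonzero. By associativity, its image lies in the kernel of the surjection $X\otimes B_i\to B_{i+1}$. In (1), $X\otimes B_i$ is simple, so $B_{i+1}=0$.

In (2), $|B_2|=\varphi^2-1=\varphi$. Since $R\otimes X$ is simple, the case $i=2$ gives $|B_3|\le\varphi^2-\varphi=1$. Thus $B_3$ is zero or invertible, and $B_4=0$. ∎

In the rest of this section, assume (H1). Put $X=B_1$ and $d=|X|$. Let $\mathcal F$ be the fusion subcategory whose simple objects are the simple summands of the tensor powers of $X$.

By (1), $S\otimes P$ and $P\otimes S$ are both projective covers of $S\in\mathcal F$. Choose a projective cover $\partial:X\otimes P\to\operatorname{rad}P$. Define $\partial_i:X^{\otimes i}\otimes P\to P$ by
$$\partial_0=\mathrm{id},\qquad \partial_{i+1}=\partial\circ(X\otimes\partial_i)=\partial_i\circ(X^{\otimes i}\otimes\partial).$$
By (1), the image of $\partial_i$ is $\operatorname{rad}^iP$. On tops we obtain surjections $X^{\otimes i}\to B_i$. The two expressions for $\partial_{i+1}$ show that their kernels form a two-sided ideal in the tensor algebra of $X$. So $\bigoplus B_i$ is a graded algebra in $\mathcal F$ generated by $X$. Define $R$ as in Lemma 1.

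In particular $P\in\overline{\mathcal F}$. The projective cover of a simple $S\in\mathcal F$ has radical layers $S\otimes B_i$. By duality, its injective hull also lies in $\overline{\mathcal F}$. It follows that **$\overline{\mathcal F}$ is the block of $\mathbf 1$**.

Call simple objects $L,L'$ of $\mathcal C$ equivalent if $L'\subset L\otimes S$ for some $S\in\mathcal F$. For an equivalence class $\mathcal N$, let $G_{\mathcal N}$ be the bipartite graph on two copies of $\mathcal N$ with $[L\otimes X:L']$ edges between $L$ in the first copy and $L'$ in the second.

Since $[L\otimes X:L']=[L'\otimes X^*:L]$, the function $|\cdot|$ is a positive eigenvector of $G_{\mathcal N}$ with eigenvalue $d$. Hence the components of $G_{\mathcal N}$ are Dynkin diagrams if and only if $d<2$. In that case they all have the same Coxeter number $h$, and $d=2\cos(\pi/h)$.

**Proposition 2.** *If the block of $\mathbf 1$ is representation-finite, the profile is (a), (b) or (c).*

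*Proof.* Let $\mathcal N$ be the class of $\mathbf 1$. Then $G_{\mathcal N}$ underlies the separated quiver of the block, so $d<2$ by (R1). In particular $X$ is simple. If $d=1$, every nonzero $B_i$ is invertible and we have (a). Assume $d>1$. Then $d\ge\sqrt2$, and $B_2\neq0$ because $\operatorname{soc}P$ is invertible.

We first show that $|B_2|<2$. Let $\Lambda$ be the basic algebra of the block. The quotient $\Lambda/\operatorname{rad}^3\Lambda$ is graded by path length. By (R2), three consecutive levels of its covering form a representation-finite algebra. This algebra has vertex set $\mathcal N\times\{0,1,2\}$. It has $[S\otimes X:S']$ arrows from $(S,i)$ to $(S',i+1)$, and $[S\otimes R:S']$ relations from $(S,0)$ to $(S',2)$.

Let $q$ be its Tits form. Put $f=(|S|)_{S\in\mathcal N}$ and $\alpha=(f,df,f)$. Then
$$q(\alpha)=\big(2+d^2-2d^2+|R|\big)\|f\|^2=\big(2-|B_2|\big)\|f\|^2 .$$
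By (R3) and continuity, $q\geq0$ on the nonnegative real orthant. If $q(\alpha)=0$, then $\alpha$ is an interior minimum and lies in the radical of $q$. That subspace is defined over $\mathbb Q$, so it would contain a positive integer vector, contradicting (R3).

Hence $|B_2|<2\le d^2$, so $B_2$ is simple and $R\ne0$. If $|B_2|=1$, Lemma 1 gives (b).

Suppose $|B_2|>1$. Consider the vertex $X$ in the first copy of $\mathcal N$. Its adjacent vertices are the summands of $X\otimes X=R\oplus B_2$, so it is not a leaf. Take a path from a leaf to $X$ whose interior vertices have valency two; in type $A$, take a shortest such path. If it has $j$ vertices, then $2\le j\le h/2$, by inspection of the Dynkin diagrams. If the leaf has dimension $c\ge1$, the eigenvector equation gives
$$c\,\frac{\sin(j\pi/h)}{\sin(\pi/h)}=|X|=\frac{\sin(2\pi/h)}{\sin(\pi/h)}.$$
Thus $j=2$ and $c=1$.

If $X$ were trivalent, this would apply to all three arms, and $B_2$ would be invertible. So $X$ has valency two and $R$ is invertible. Now $|B_2|=d^2-1$ lies strictly between $1$ and $2$, which forces $h=5$ and $d=\varphi$. Lemma 1 and the invertibility of $\operatorname{soc}P$ give (c). ∎

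**Proposition 3.** *If the profile is (a), (b) or (c), then all of $\mathcal C$ is representation-finite. It is Nakayama exactly in case (a).*

*Proof.* In case (a), $\Omega^2\mathbf 1=\ker\partial$ has dimension $|P|-(|P|-1)=1$. So $t$ is an invertible object of $\mathcal C$, and by (3), $\tau$ permutes the non-projective simple objects. Since $\operatorname{Ext}^1(L,L')\cong\operatorname{Hom}_{\mathcal T}(L',\tau L)^*$, the Ext quiver consists of oriented cycles and isolated vertices. Hence $\mathcal C$ is Nakayama, and so representation-finite.

Now assume (b) or (c). The indecomposable projective $X\otimes P$ has the non-simple layer $X\otimes X$, so $\mathcal C$ is not Nakayama. The composition factors of $L\otimes P$ are equivalent to $L$, so each class $\mathcal N$ is the set of simple objects of a sum of blocks. Fix $\mathcal N$, and let $\Lambda$ be the corresponding basic algebra.

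Put $V=P/\operatorname{rad}^2P$. For semisimple $L$, put $W(L)=\operatorname{rad}(L\otimes V)\subset L\otimes X$. For $S\in\mathcal F$ we have $S\otimes V\cong V\otimes S$, so (1) gives $W(L\otimes S)\cong W(L)\otimes S$.

Applying this to an $L\in\mathcal N$ that maximizes $|W(L)|/|L|$ shows that this ratio is constant on $\mathcal N$. If $L\in\mathcal N$ has minimal dimension, then $L\otimes X$ is simple, because $d<2$. So the ratio is $0$ or $d$.

*Ratio $0$.* Every $Z\in\overline{\mathcal F}$ of Loewy length at most two is a quotient of some $S\otimes V$. So $-\otimes Z$ preserves the class of direct sums of objects of $\mathcal N$. The same then holds for every object of the tensor subcategory $\mathcal D$ generated by these $Z$.

The projective cover of $\mathbf 1$ in $\mathcal D$ is a quotient of $P$ of length at least two with invertible socle. But $P$ is uniserial, and only its first and last layers are invertible. So $P\in\mathcal D$. Thus $L\otimes P$ is semisimple, every $L\in\mathcal N$ is projective, and $\Lambda$ is semisimple.

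*Ratio $d$.* The object $L\otimes(\operatorname{rad}^iP/\operatorname{rad}^{i+2}P)$ is a quotient of $L\otimes B_i\otimes V$, so its radical is $L\otimes B_{i+1}$. Hence $L\otimes P$ is the projective cover of $L$, with radical layers $L\otimes B_i$.

In case (b), $\Lambda/\operatorname{soc}\Lambda$ has radical square zero and separated graph $G_{\mathcal N}$. It is representation-finite by (R1). Since $\Lambda$ is self-injective, $\operatorname{soc}\Lambda$ annihilates every non-projective indecomposable module. So $\Lambda$ is representation-finite.

In case (c), $h=5$, so $G_{\mathcal N}$ is a union of copies of $A_4$. The object $R$ is invertible, and the adjoint $R\otimes{}^*X\to X$ of $R\subset X\otimes X$ is an isomorphism. It induces isomorphisms
$$\operatorname{Hom}(L\otimes X,L')\cong\operatorname{Hom}(L\otimes R,L'\otimes X).\tag{4}$$
Thus there is an arrow $L\to L'$ exactly when there is an arrow $L'\to L\otimes R$. The covering quiver of $\operatorname{gr}\Lambda$ is therefore a union of copies of $\mathbb ZA_4$, with inverse translation $(L,i)\mapsto(L\otimes R,i+2)$.

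Represent the arrows by the components of the maps $L\otimes\partial$. The inclusion $L\otimes R\subset L\otimes X\otimes X$ gives a quadratic relation in $\operatorname{gr}\Lambda$. By (4), every path $L\to L'\to L\otimes R$ has a nonzero coefficient in this relation. After rescaling the arrows of the covering level by level, these are the mesh relations.

The mesh category of $\mathbb ZA_4$ covers the preprojective algebra of type $A_4$, which is representation-finite [DR]. By (R2), $\operatorname{gr}\Lambda$ is representation-finite. By (R4), so is $\Lambda$. ∎

## 4. One neighbour suffices

**Proposition 4.** *Suppose that $\operatorname{char}\Bbbk\ne2$ and that the block of $\mathbf 1$ is representation-finite. If a fusion subcategory $\mathcal F$ contains one neighbour, it contains all of them.*

The proof tensors almost split triangles with a fixed object, a technique of Auslander and Carlson [AC]. This reduces the problem to tree class $D_{3j}$, which we exclude using the sign in (2).

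### Covering theory

Let $\Gamma$ be the stable AR quiver of the block of $\mathbf 1$. In characteristic not 2, a basic connected non-simple representation-finite self-injective algebra is an orbit algebra of the repetitive algebra of a tilted algebra of Dynkin type $\Delta$. This is due to Riedtmann and others; see [S].

By [H] and [G2], there is therefore a triangle functor $\Phi:D^b(\Bbbk\Delta)\to\mathcal T$ inducing the universal covering $\mathbb Z\Delta\to\Gamma=\mathbb Z\Delta/\Pi$. It preserves radical morphisms, and
$$\operatorname{Hom}(\Phi u,\Phi v)=\bigoplus_{\gamma\in\Pi}\operatorname{Hom}(u,\gamma v).\tag{5}$$
Fix a vertex $o$ with $\Phi o=\mathbf 1$. If $\Phi u$ is invertible in $\mathcal T$, tensoring with it on either side is an automorphism of $\Gamma$. This lifts to an automorphism of $\mathbb Z\Delta$ sending $o$ to $u$.

In this section $h$ is the Coxeter number of $\Delta$. Give $\mathbb Z\Delta$ a height function that increases by $1$ along arrows. We use these standard facts about $D^b(\Bbbk\Delta)$.

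- **(D1)** The shift $\Sigma$ raises heights by $h$, and $\Sigma^2=\tau^{-h}$ on vertices. Nonzero morphisms raise heights by an amount in $[0,h-2]$. Vertices have endomorphism ring $\Bbbk$. Every vertex has a nonzero morphism to some vertex of every $\tau$-orbit.
- **(D2)** Suppose $o$ lies over an end of $A_m$, or over the end of the long arm of $D_m$ with $m\ge5$. If $y\in\operatorname{Aut}(\mathbb Z\Delta)\,o$ and $\operatorname{Hom}(o,y)\ne0$, then $y=o$ or $y=\Sigma\tau o$.
- **(D3)** In types $D$ and $E$, $h$ is even and $\operatorname{Aut}(\mathbb Z\Delta)=\langle\tau\rangle\times\operatorname{Aut}\Delta$. The second factor preserves heights.
- **(D4)** In type $D_m$ with $m\ge5$, call the vertices over the two short arms *fork vertices*. Let $\sigma$ interchange these arms and put $\kappa=\sigma\tau$. Then $\Sigma=\sigma\kappa^{1-m}$ on vertices. For fork vertices $z',z$, the space $\operatorname{Hom}(z',z)$ is one-dimensional if $z'=\kappa^iz$ with $0\le i\le m-2$, and zero otherwise. The composite $\kappa^{m-2}z\to\dots\to\kappa z\to z$ is nonzero. The cone of a morphism between fork vertices is never a fork vertex.

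To check the last two assertions, orient $D_m$ towards its two short ends. The $m-1$ thin indecomposables whose support contains one given short end but not the other form a chain of inclusions. Also, the sum of the dimensions at the two short ends is odd exactly for fork vertices.

### Proof of Proposition 4

Suppose that some neighbour lies outside $\mathcal F$. Let $Q$ be the projective cover of $\mathbf 1$ in $\overline{\mathcal F}$. It is a proper quotient of $P$ of length at least two, so it is a vertex of $\Gamma$.

We have $Q^{**}\cong Q$, and each dual of $Q$ has the form $Q\otimes u$ with $u$ invertible. For $Z\in\overline{\mathcal F}$, projectivity in $\overline{\mathcal F}$ gives
$$Z\otimes Q\cong\bigoplus S\otimes Q,\tag{6}$$
where $S$ runs over the composition factors of $Z$ with multiplicity. Each summand is indecomposable.

From now on we work in $\mathcal T$. By (3),
$$\tau^iQ\cong t^i\otimes Q\cong Q\otimes t^i,\qquad \tau(Y\otimes Q)\cong\tau Y\otimes Q.$$

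**Step 1. If $Z\neq0$, then $Z\otimes Q\ne0$.**

For $Z\in\Gamma$, (D1) gives $0\ne\operatorname{Hom}(Z,t^i\otimes Q)=\operatorname{Hom}(Z\otimes{}^*Q,t^i)$ for some $i$, which proves the claim. For general $Z\neq0$, the evaluation $Z^*\otimes Z\to\mathbf 1$ is nonzero. So $Z^*\otimes Z$ has a summand in $\Gamma$, and $Z^*\otimes Z\otimes Q\ne0$.

**Step 2. All composition factors of $Q$ are invertible.**

Call $Y\in\Gamma$ *good* if $Y\otimes Q$ is a direct sum of $\tau$-translates of $Q$. This property is $\tau$-invariant, and $\mathbf 1$ is good. For good $Y$, consider the AR triangle
$$\tau Y\to M_Y\to Y\xrightarrow{w}\Sigma\tau Y.$$
The morphism $w\otimes Q$ is adjoint to the composite $Y\otimes Q\otimes{}^*Q\to Y\xrightarrow{w}\Sigma\tau Y$. Since $w$ kills every non-retraction, either $w\otimes Q=0$ or $Y$ is a summand of $Y\otimes Q\otimes{}^*Q$. By (6), we obtain:

(†) *If $Y$ is good, then either $Y\cong\tau^i(S\otimes Q)$ for some $i$ and some simple $S\in\mathcal F$, or its AR triangle splits after tensoring with $Q$. In the second case, all vertices adjacent to $Y$ are good.*

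If the first alternative never occurred, connectedness would make every vertex good, including $Q$ itself. So some $S\otimes Q$ is good.

By (6), each composition factor $S'$ of $S\otimes Q$ then satisfies $S'\otimes Q\cong Q\otimes t^i$ for some $i$. Hence $S'^{\otimes l}\otimes Q\cong Q\otimes t^{il}$ is indecomposable for every $l\geq1$. By Step 1, every power of $S'$ is simple, so $|S'|=1$. This proves the claim.

Apply Proposition 2 to $\overline{\mathcal F}$. It shows that $Q$ is uniserial with factors $\mathbf 1,g,\dots,g^{n-1}$, where $g$ is invertible and $n\ge2$. We may replace $\mathcal F$ by the subcategory generated by $g$, since this does not change $Q$.

**Step 3. The vertex $o$ lies over an end of $\Delta$.**

Put $M=M_{\mathbf 1}$. The unit is not of the form $\tau^i(S\otimes Q)$, because such an object becomes decomposable after tensoring with $Q$. By (†), $M\otimes Q\to Q$ is a retraction and
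$$M\otimes Q\cong Q\oplus\tau Q.\tag{7}$$

Suppose $M$ has more than one indecomposable summand. By Step 1 and (7), it has exactly two, $M_1$ and $M_2$, and each $M_i\otimes Q$ is indecomposable. As $\operatorname{End}(Q)$ is local, one of the maps $M_i\otimes Q\to Q$ is a retraction, hence an isomorphism. Step 1, applied to the cone of $M_i\to\mathbf 1$, shows that this irreducible morphism is an isomorphism. This is absurd.

**Step 4. $\Delta=D_m$ with $m\ge5$, and $o$ is a fork vertex.**

There are at least two distinct neighbours. So $\Omega\mathbf 1$ is not simple. Neither is $t$, since $\operatorname{Ext}^1(\mathbf 1,L)\cong\operatorname{Hom}(L,t)^*$.

As $\operatorname{Ext}^1(\mathbf 1,g)\ne0$, there is a vertex $y$ with $\Phi y=\Sigma g$ and $\operatorname{Hom}(o,y)\ne0$. It lies in $\operatorname{Aut}(\mathbb Z\Delta)\,o$. By the previous paragraph it differs from $o$ and from $\Sigma\tau o$. This excludes the cases in (D2).

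By (D1) and (D3), $\Sigma^{-1}y=\tau^c\sigma'o$, where $1\le c\le h/2$ and $\sigma'\in\operatorname{Aut}\Delta$. If $s$ is the order of $\sigma'$, then $g^s\cong t^{cs}$.

The integers $i$ for which $t^i$ is isomorphic to an invertible object *of $\mathcal C$* form a subgroup $e\mathbb Z$. It contains $cs$. It also contains $h-1$, because $\delta=\Sigma^2t\cong t^{1-h}$. Since $t$ is not simple, $e>1$.

Now $s$ is coprime to $h-1$: the number $h-1$ is odd, and $s=3$ occurs only for $D_4$, where $h-1=5$. Hence $e\mid c$, and $e$ is a nontrivial proper divisor of $h-1$. For $D_4,E_6,E_7,E_8$, the number $h-1$ equals $5,11,17,29$, all prime. Only the asserted case remains.

**Step 5. $m=3j$ with $j\ge2$, and $Q$ has length two.**

Nonzero stable morphisms between simple objects are isomorphisms. So (D4) implies
$$\Phi(\kappa^io)\text{ is not an invertible object of }\mathcal C\qquad(1\le i\le m-2).\tag{8}$$
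Since $\tau^{2e}=\kappa^{2e}$, we get $2e\ge m-1$. As $e$ is a proper divisor of the odd number $h-1=2m-3$, this forces $3e=2m-3$. Thus
$$m=3j,\qquad e=2j-1,\qquad j\ge2 .$$
From $e\mid c$ and $c\le3j-1<2e$ we get $c=e$. Comparing heights and using (D4) gives $y=\kappa^{-j}o$. Then $\Sigma^{-1}y=\tau^eo$, so $g\cong t^e$.

Next we show that $\Pi\subset\langle\tau^e\rangle$. If $\tau^i\sigma^l\in\Pi$, then $t^{2i}\cong\mathbf 1$, so $e\mid i$. If $l$ were odd, then $\Phi(\kappa^eo)\cong t^{e-i}$, contradicting (8).

We have $j-e<0$ and $j+e>m-2$. So by (5) and (D4), the spaces $\operatorname{Hom}(\mathbf 1,\Sigma g)$ and $\operatorname{Hom}(\Sigma g,\Sigma^2g^2)$ are one-dimensional. They are spanned by the images of the two maps $o\to\kappa^{-j}o\to\kappa^{-2j}o$. This composite is nonzero, because $2j\le m-2$.

Thus the Yoneda product of any nonzero classes in $\operatorname{Ext}^1(\mathbf 1,g)$ and $\operatorname{Ext}^1(g,g^2)$ is nonzero. A uniserial object with factors $\mathbf 1,g,g^2$ would make such a product vanish, so $n=2$. Also $g\not\cong\mathbf 1$, since $\operatorname{Ext}^*(\mathbf 1,\mathbf 1)$ is graded commutative and $2\ne0$.

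Consequently $\Pi=\langle\tau^N\rangle$ with $N\ge2e\ge m-1$. By (D1), **each sum in (5) has at most one nonzero term**. In particular, all vertices of $\Gamma$ have endomorphism ring $\Bbbk$.

Put $A=g^{-1}\otimes Q\cong Q^*$. The nonsplit sequence $0\to\mathbf 1\xrightarrow{\iota}A\to g^{-1}\to0$ exhibits $A$ as the cone of a nonzero morphism $\Sigma^{-1}g^{-1}=\Phi(\kappa^jo)\to\mathbf 1$. This morphism lifts to $D^b(\Bbbk\Delta)$. By (D4), the lifts of $A$ are not fork vertices, so $\sigma$ fixes them.

**Step 6. $K=\Phi(\kappa o)$ is invertible in $\mathcal T$.**

Since $g\cong t^e$, each $S\otimes Q$ with $S\in\mathcal F$ simple is a $\tau$-translate of $Q$. The object $M$ is not such a translate. Otherwise (6) and (7) would give $\tau^iQ\oplus\tau^{i+e}Q\cong Q\oplus\tau Q$, which is impossible because $e\mid N$ and $e>1$. Now $M$ is good and lies over the branch point of $\Delta$. By (†), all fork vertices of $\Gamma$ are good.

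Put
$$r(Z)=\sum_{i\bmod N}\dim\operatorname{Hom}(Z\otimes Q,t^i)=\sum_{i\bmod N}\dim\operatorname{Hom}(Z,\tau^iA).$$
We have $r(\mathbf 1)>0$. For good $Z$, the first expression shows that $r(Z)/r(\mathbf 1)$ counts the summands of $Z\otimes Q$. The second expression is invariant under $\tau$ and $\sigma$. So for each fork vertex $Z$, we have $Z\otimes Q\cong Q\otimes t^i$ for some $i$. The same follows for tensor products of fork vertices.

Duality is an anti-automorphism of $\Gamma$, so $K^*$ is a fork vertex. The split monomorphism $\mathrm{coev}_K\otimes K\otimes Q$ and the split epimorphism $\mathrm{ev}_K\otimes K^*\otimes Q$ therefore have indecomposable source and target. Hence they are isomorphisms. By Step 1, the cones of $\mathrm{coev}_K$ and $\mathrm{ev}_K$ vanish, so $K$ is invertible.

**Step 7. The sign contradiction.**

We now have $K^i=\Phi(\kappa^io)$. Choose a nonzero $a:K\to\mathbf 1$. By (D4), $a^{\otimes i}\neq0$ for $i\le m-2$, and $a^{\otimes(m-1)}=0$.

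The morphisms $K\otimes a$ and $a\otimes K$ lie in a one-dimensional space and have the same nonzero composite with $a$. So they are equal, and we may write $a^i:K^{l+i}\to K^l$ without ambiguity. By Step 5 there is a triangle
$$K^j\xrightarrow{a^j}\mathbf 1\xrightarrow{\iota}A\xrightarrow{\eta}\Sigma K^j .\tag{9}$$

Put $E=\Sigma K^{m-1}$. By (D4), $E=\Phi(\sigma o)$. Tensoring with $E$ on either side therefore lifts to $\sigma$, and
$$E\otimes A\cong A\cong A\otimes E.\tag{10}$$
Let $b=\Sigma a^{e}:E\to\Sigma K^j$, noting that $e=m-1-j$. Then $b\ne0$ and $\Sigma a^j\circ b=0$. So $b=\eta v$ for some nonzero $v:E\to A$.

The morphism $\iota\otimes A$ has a retraction $\mu:A\otimes A\to A$, since $A$ is injective in $\overline{\mathcal F}$. The endomorphism $\mu(A\otimes\iota)$ is a scalar and fixes $\iota\ne0$, so it is the identity too. Define
$$f=\mu(v\otimes A):E\otimes A\to A,\qquad f'=\mu(A\otimes v):A\otimes E\to A.$$
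Then $f(E\otimes\iota)=v=f'(\iota\otimes E)$ and $f(E\otimes v)=f'(v\otimes E)$. In particular $f$ and $f'$ are nonzero. By (10) and $\operatorname{End}(A)=\Bbbk$, they are isomorphisms. So $\beta=f'^{-1}f$ satisfies
$$\beta(E\otimes\iota)=\iota\otimes E,\qquad \beta(E\otimes v)=v\otimes E.$$

Tensor (9) with $E$ on the left and on the right. The pair $(\mathrm{id}_E,\beta)$ extends to a morphism between the two resulting triangles. This gives $\theta:E\otimes K^j\to K^j\otimes E$ with
$$(a^j\otimes E)\,\theta=E\otimes a^j,\qquad \Sigma\theta\circ\rho\circ(E\otimes\eta)=\lambda\circ(\eta\otimes E)\circ\beta.$$

By naturality, the first equation reads $\Sigma a^j\circ\rho\theta=\Sigma a^j\circ\lambda$. Since $\rho\theta\lambda^{-1}$ is a scalar and $a^j\ne0$, we get $\rho\theta=\lambda$.

Compose the second equation with $E\otimes v$ on the right and with $\Sigma\rho$ on the left. This gives
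$$\Sigma\lambda\circ\rho\circ(E\otimes b)=\Sigma\rho\circ\lambda\circ(b\otimes E).$$
By naturality again,
$$\Sigma^2a^e\circ\Sigma\lambda\circ\rho=\Sigma^2a^e\circ\Sigma\rho\circ\lambda\qquad\text{on }E\otimes E.$$
By (2), $2a^e=0$. But $a^e\neq0$ and $\operatorname{char}\Bbbk\ne2$. This contradiction proves Proposition 4. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** Clearly (1) implies (2). If (2) holds, then (H1) holds, by assumption or by Proposition 4. Proposition 2 then gives (3). If (3) holds, then $B_1$ is simple, so again (H1) holds, and Proposition 3 gives (1). The remaining assertions were proved in Section 3. ∎

**Proof of Theorem B.** A nontrivial skew-primitive element, together with the grouplike elements, generates a non-cosemisimple pointed Hopf subalgebra. So we may assume the more general hypothesis.

Let $\mathcal C$ be the category of finite-dimensional $H$-comodules. The semisimple comodules of the given Hopf subalgebra form a fusion subcategory containing a neighbour, so (H2) holds. Dimensions in $\mathcal C$ are integers, which excludes profiles (b) and (c).

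The link quiver is the Ext quiver, and $\operatorname{Ext}^1(\mathbf 1,L)\cong\operatorname{Ext}^1(L^*,\mathbf 1)$. So each of (4) and (5) says that $|B_1|=1$, which by Section 3 is equivalent to profile (a). Theorem A now gives the equivalences. In this case the block of $\mathbf 1$ is a tensor subcategory whose simple objects are the powers of the invertible object $B_1$. Hence $H_{(1)}$ is a pointed Hopf subalgebra. ∎

**Example.** Theorem B covers Hopf algebras outside the scope of [YLL] and [Y]. In characteristic zero, let $H$ be the dual of Radford's Hopf algebra
$$\langle g,x\mid g^n=1,\ x^l=1-g^l,\ xg=qgx\rangle,$$
where $q$ has order $l\geq2$ and $l$ is a proper divisor of $n$. Then $H$ contains a Taft algebra. It also has a simple projective comodule $L$, coming from a block with $g^l\ne1$. The projective object $L^*\otimes L$ maps onto $\mathbf 1$, so it is not semisimple. Thus $H$ lacks the dual Chevalley property.

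**Proof of Theorem C.** For $h\ge4$, take the braided fusion category of $\mathfrak{sl}_2$ at level $h-2$. Its standard object $V_1$ has dimension $2\cos(\pi/h)$, and $V_1\otimes V_1=\mathbf 1\oplus V_2$. The braiding acts on the two summands by distinct roots of unity.

Form the Deligne product $\mathcal V$ with a pointed braided fusion category generated by an object $z$, and put $X=V_1\boxtimes z$. The self-braiding of $z$ can be any root of unity. So we can make the braiding $c_{X,X}$ equal to $-1$ on either prescribed summand of $X\otimes X$. That summand is then the object $R=\ker(1+c_{X,X})$ of quadratic relations of the Nichols algebra $B$ of $X$.

- If $R=V_2\boxtimes z^2$, then $B_2$ is invertible, and $B_3=0$ by Lemma 1. This is the quantum exterior algebra, as in [CL].
- If $h=5$ and $R=\mathbf 1\boxtimes z^2$, then Lemma 1 gives $|B_2|=\varphi$, $|B_3|\le1$ and $B_4=0$. This is the quantum symmetric algebra, whose relation to preprojective algebras is known from [MOV].

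In both cases $B$ is a Hopf algebra in $\mathcal V$, so its modules in $\mathcal V$ form a finite tensor category. The augmentation ideal is nilpotent, so the semisimple modules are the objects of $\mathcal V$ with trivial action. Hence the Chevalley property holds.

The projective cover of $\mathbf 1$ is $B$, with radical layers $B_i$. Its last layer is invertible, so $|B_3|=1$ in the second case. The two profiles are (b) and (c). ∎
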